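\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newenvironment{remark}
{\begin{trivlist}\item[]\textbf{Remark.}}{\end{trivlist}}

\newcommand{\lin}{\multimap}
\newcommand{\lett}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\rul}[3]{(#1)\ \dfrac{#2}{#3}}
\newcommand{\Zero}{\mathit{zero}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\Pred}{\mathit{pred}}
\newcommand{\Cond}{\mathit{cond}}
\newcommand{\Dup}{\mathit{dup}}
\newcommand{\Sel}{\mathit{sel}}

\begin{document}
\title[Light Affine Logic and Ordinary Programs]
{Light Affine Logic and Ordinary Programs\\
{\tiny (P-Time Correctness of Call-by-Name,\\
Impossibility of Safe Duplication)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

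\begin{abstract}
Asperti and Roversi left two questions on Intuitionistic Light Affine Logic.
Does lazy call-by-name evaluate its typable terms in polynomial time? How is
it related to the safe recursion of Bellantoni and Cook?
We answer the first. If a pure $\lambda$-term $M$ is typable at depth $d$,
then its head reduction, hence its lazy call-by-name evaluation, ends within
$|M|^{2^d}$ steps. The exponent is optimal. So the complexity guarantee of the
logic holds for an evaluator that knows nothing of boxes, types or sharing.
On the second question we prove a limitation which does not depend on the
encoding of data. No type of the logic represents the natural numbers with
successor, predecessor, conditional and duplication. In particular, no type
can play the role of the safe sort of Bellantoni and Cook.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about polytime computational systems that come from logic.
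Such a system makes two promises. To the theorist it offers an account of
P-Time that mentions neither machines nor clocks. To the programmer it offers
types that certify the running time of a program.

The reference system is Girard's Light Linear Logic \cite{Gi98}, which Asperti
simplified into Light Affine Logic \cite{Asp98}. Asperti and Roversi
\cite{AR00} prove that the intuitionistic fragment, ILAL, is correct and
complete for P-Time. Both results stay at some distance from ordinary
programming. Correctness concerns proof nets, rather than the $\lambda$-terms
they type. Completeness concerns Turing machines, rather than recursive
definitions. One question is left in \cite{AR00} on each side. After observing
that call-by-value can be exponential on typable terms, its authors ask
whether lazy call-by-name can serve as the polynomial strategy. In their
conclusions they ask for the relation between ILAL and safe recursion
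\cite{BC92}.

We prove one theorem on each question.

\begin{nonumtheorem}
If a pure $\lambda$-term $M$ has an ILAL derivation of depth $d$, then lazy
call-by-name and head reduction terminate on $M$ within $|M|^{2^d}$ steps.
Normal order reaches the normal form $N$ of $M$ within $|M|^{2^d}\cdot|N|$
steps.
\end{nonumtheorem}

The type of $M$ is arbitrary, $M$ may be open, and the size of the derivation
plays no role. The exponent $2^d$ is optimal for every $d$, and the factor
$|N|$ cannot be dropped. The theorem does not follow from polynomial cut
elimination alone: its analogue for Soft Linear Logic \cite{La04} is false.

\begin{nonumtheorem}
There is no closed type $S$ of ILAL with closed terms
\begin{gather*}
\Zero:S,\qquad \Succ,\Pred:S\lin S,\\
\Cond:S\lin S\lin S\lin S,\qquad \Dup:S\lin S\otimes S
\end{gather*}
that implement these operations on the natural numbers, whatever the encoding,
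and even if a number may have many codes.
\end{nonumtheorem}

Safe recursion allows all five operations on its safe arguments, inside the
step of a recursion. So the two theorems point in opposite directions. What
ILAL types can be run by the plainest evaluator. But ILAL cannot type the
basic data structure of the best known polytime function algebra.

\subsection{Light Logics and Programs}

The obstacle to the first theorem is that $\beta$-reduction copies unevaluated
arguments, whereas cut elimination only copies boxes. Typable terms of fixed
depth can have reductions of exponential length, and normal forms of
exponential size; see \cite{BT09}. Earlier polynomial bounds avoid the
obstacle in three ways. Terui \cite{Te07} keeps the boxes in the calculus.
Baillot and Terui \cite{BT09}, and Coppola, Dal Lago and Ronchi Della Rocca
\cite{CDR08}, change the type system. Baillot, Coppola and Dal Lago
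\cite{BCD11} evaluate by sharing graphs. To our knowledge, the question of
\cite{AR00} on the unmodified system had remained open.

Our proof never executes call-by-name on a typed term. We put a unit of weight
on every application, and let reduction move and copy the weights. The
weighted normal form is independent of the strategy, and it bounds the cost of
call-by-name. We then compute it by cut elimination, which copies in only $d$
phases. The weights are a numerical image of L\'evy's labels \cite{Le78}.
Reading the length of head reduction from an invariant of the term is an idea
also found in \cite{dC18,EHK10}. Normalization by levels, and the squaring at
each level, are Girard's \cite{Gi98}.

As for safe recursion, Murawski and Ong \cite{MO04} embed into Light Affine
Logic the subalgebra in which safe variables are not duplicated. They show
that it is maximal relative to their reading of safe and normal variables.
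Roversi and Vercelli \cite{RV10} treat the whole algebra in a different light
logic, by families of proofs indexed by a bound on the input. Our second
theorem shows that no choice of the type of safe values lifts the restriction
of \cite{MO04}.

Section~\ref{sec:ilal} recalls ILAL as a type assignment.
Section~\ref{sec:syntax} represents derivations by terms with boxes, and
Section~\ref{sec:levels} counts the copies made while normalizing them.
Section~\ref{sec:cbn} proves the first theorem. Section~\ref{sec:examples}
shows by examples that it is sharp. Section~\ref{sec:safe} proves the second
theorem. Section~\ref{sec:conclusions} concludes.

\section{Intuitionistic Light Affine Logic}
\label{sec:ilal}

The formulas are
$A,B::=\alpha\mid A\lin B\mid{!A}\mid\S A\mid\forall\alpha.A$.
Figure~\ref{fig:ilal} gives the type assignment of \cite{AR00}, with the modal
annotations removed from the terms. The contexts of two premises are disjoint.
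The assumption of $(!)$ may be absent. The \emph{depth} of a derivation is the
greatest number of rules $(!)$ and $(\S)$ on one of its branches.

\begin{figure}[htbp]
\begin{gather*}
\rul{Ax}{}{x:A\vdash x:A}\qquad
\rul{Cut}{\Gamma\vdash M:A\quad \Delta,x:A\vdash N:B}
         {\Gamma,\Delta\vdash N\{M/x\}:B}\\[1ex]
\rul{Weak}{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\qquad
\rul{Contr}{\Gamma,x:{!A},y:{!A}\vdash M:B}
           {\Gamma,z:{!A}\vdash M\{z/x,z/y\}:B}\\[1ex]
\rul{\lin_l}{\Gamma\vdash M:A\quad\Delta,y:B\vdash N:C}
            {\Gamma,\Delta,x:A\lin B\vdash N\{xM/y\}:C}\qquad
\rul{\lin_r}{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\lin B}\\[1ex]
\rul{!}{x:A\vdash M:B}{x:{!A}\vdash M:{!B}}\qquad
\rul{\S}{\Gamma,\Delta\vdash M:B}{{!\Gamma},\S\Delta\vdash M:\S B}\\[1ex]
\rul{\forall_l}{\Gamma,x:A\{C/\alpha\}\vdash M:B}
               {\Gamma,x:\forall\alpha.A\vdash M:B}\qquad
\rul{\forall_r}{\Gamma\vdash M:A\quad\alpha\notin FV(\Gamma)}
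               {\Gamma\vdash M:\forall\alpha.A}
\end{gather*}
\caption{ILAL as a type assignment}
\label{fig:ilal}
\end{figure}

We treat the tensor by its usual encoding
$A\otimes B=\forall\alpha.(A\lin B\lin\alpha)\lin\alpha$, with pairs
$\langle M,N\rangle=\lambda z.zMN$. Its rules are derivable without modal
rules, so the encoding does not affect the depth.

We write $|M|$ for the number of nodes of $M$, and $I$ for $\lambda x.x$.
\emph{Head reduction} repeats the step
$\lambda\vec x.(\lambda y.P)Q\vec R\to\lambda\vec x.P\{Q/y\}\vec R$.
\emph{Lazy call-by-name} is the same, but stops as soon as the term is an
abstraction. \emph{Normal order} performs head reduction, and then treats the
arguments of the head variable recursively, from left to right.

\section{Terms with Boxes}
\label{sec:syntax}

As a notation for derivations we use Terui's calculus \cite{Te07}. With
$\dagger$ ranging over $!$ and $\S$, its grammar is
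\[
t,u,v::=x\mid\lambda x.t\mid t\,u\mid{\dagger t}\mid\lett{\dagger x}{t}{u}.
\]
The term $\dagger t$ is a \emph{box} with \emph{content} $t$. In
$\lett{\dagger x}{t}{u}$, the \emph{definition} is $t$, and $x$ is bound in
the \emph{body} $u$. The \emph{level} of a node is the number of boxes that
properly contain it. The \emph{depth} of a term is the greatest level of its
nodes.

\begin{definition}[Light Term]
\label{def:light}
A term is \emph{light} when:
\begin{enumerate}
\item a $\lambda$-bound variable occurs at most once, at the level of its
binder, and a free variable occurs at most once, at level $0$;
\item a variable bound by a $\mathsf{let}$ of level $i$ occurs only at level
$i+1$; if the binder is a $\mathsf{let}\ \S$, it occurs at most once, and the
box of level $i$ around it is a $\S$-box;
\item the content of a $!$-box has at most one occurrence of a free variable.
\end{enumerate}
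\end{definition}

Figure~\ref{fig:steps} gives the steps. They apply in every context, and avoid
capture. The level of a step is that of the root of its redex. We write
$\simeq$ for convertibility.

\begin{figure}[htbp]
\[
\begin{array}{lrcl}
(\beta)&(\lambda x.t)\,u&\to&t\{u/x\}\\
(\dagger)&\lett{\dagger x}{\dagger t}{u}&\to&u\{t/x\}\\
(c)&(\lett{\dagger x}{t}{u})\,v&\to&\lett{\dagger x}{t}{u\,v}\\
(c)&\lett{\dagger' y}{(\lett{\dagger x}{t}{u})}{v}&\to&
\lett{\dagger x}{t}{\lett{\dagger' y}{u}{v}}
\end{array}
\]
\caption{The steps on terms with boxes}
\label{fig:steps}
\end{figure}

\begin{fact}[\cite{Te07}]
\label{fact:terui}
Light terms are closed under the steps. On light terms, reduction is strongly
normalizing and confluent.
\end{fact}

By conditions (1) and (2), a step never changes the level of a node that it
moves or copies. A step at level $i$ leaves the nodes of smaller level in
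place, so it creates no redex there.

The \emph{erasure} $t^\circ$ is the pure term defined by
\[
(\dagger t)^\circ=t^\circ,\qquad
(\lett{\dagger x}{t}{u})^\circ=u^\circ\{t^\circ/x\},
\]
and homomorphically on the other constructors. A $(\beta)$-step erases to zero
or more $\beta$-steps. The other steps do not change the erasure.

Types will only serve to exclude stuck terms. Let $\Gamma\Vdash t:A$ be typing
in Curry-style System~F, with $\lin$ as the ordinary arrow, and with $!A$ and
$\S A$ as two kinds of records with one field:
\[
\dfrac{\Gamma\Vdash t:A}{\Gamma\Vdash\dagger t:\dagger A}\qquad
\dfrac{\Gamma\Vdash t:\dagger A\quad\Gamma,x:A\Vdash u:B}
      {\Gamma\Vdash\lett{\dagger x}{t}{u}:B}.
\]

\begin{fact}
\label{fact:types}
The steps preserve $\Vdash$. In a typed normal term, the function part of each
application and the definition of each $\mathsf{let}$ have the form
$x\,t_1\cdots t_k$, with $k\ge0$. The erasure of a typed normal term is
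$\beta$-normal.
\end{fact}

Subject reduction is proved as for System~F. A $\forall$-introduction followed
by an elimination is removed by a type substitution, and eliminations applied
to a $\mathsf{let}$ move into its body. So, at an unquantified type, a typing
of an abstraction, a box or a $\mathsf{let}$ may be assumed to end with the
rule of that constructor. Each step then follows from the substitution lemma.
For the second claim, an abstraction, a box or a $\mathsf{let}$ in one of the
two positions forms a redex or is ill typed. The third claim follows by
induction, since substituting a normal term $xM_1\cdots M_k$ into a normal
term creates no redex.

\begin{definition}[Surplus]
The \emph{surplus} of a $\mathsf{let}$-bound variable with $k$ occurrences is
$\max(0,k-1)$. We write $K_i(t)$ for the total surplus of the variables bound
at level $i$, and $K(t)=\sum_iK_i(t)$.
\end{definition}

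\begin{proposition}
\label{prop:translation}
Let $\Gamma\vdash M:A$ have a derivation of depth $d$, and let $M$ have $a$
applications. There is a light term $t$ such that:
\begin{enumerate}
\item $t^\circ=M$ and $\Gamma\Vdash t:A$;
\item every node of $t$ of level greater than $d$ is a variable;
\item $t$ has at most $a$ applications, and $K(t)\le a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first obtain a light term with (1) and (2), by induction on the derivation.
Let $t$ come from the premise. The rule $(Contr)$ gives
$\lett{{!w}}{z}{t\{{!w}/x,{!w}/y\}}$. A modal rule with conclusion
$x_1:\dagger_1A_1,\ldots,x_k:\dagger_kA_k\vdash M:\dagger B$ gives
\[
\lett{\dagger_1y_1}{x_1}{\cdots\ \lett{\dagger_ky_k}{x_k}
{\dagger(t\{\vec y/\vec x\})}}.
\]
The remaining rules act as in Figure~\ref{fig:ilal}. Their substitutions
replace at most one occurrence, at level $0$, so they preserve lightness and
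levels.

Next, as long as some $\mathsf{let}$ binds a variable that does not occur,
replace it by its body. This preserves lightness, (1) and (2). Now every
application of $t$ has a copy in $t^\circ$, so their number $a'$ is at most
$a$. If $t$ has $l$ nodes $\mathsf{let}$, it has $1+a'+l$ leaves. Exactly
$l+K(t)$ leaves are $\mathsf{let}$-bound, and the leftmost leaf is not. Hence
$K(t)\le a'$.
\end{proof}

\section{Normalization by Levels}
\label{sec:levels}

\begin{definition}[Round]
\emph{Round $i$} has two phases.
\begin{itemize}
\item The \emph{linear phase} performs $(\beta)$ and $(c)$-steps at level $i$
until none is left.
\item Call a box of level $i$ \emph{active} if it is now the definition of a
$(\dagger)$-redex. The \emph{copying phase} contracts these redexes, taking
the active boxes from right to left.
\end{itemize}
For an active box $b$, let $\kappa(b)$ be the number of occurrences of its
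variable when its redex is contracted. Let $c_i$ be the greatest of $1$ and
the numbers $\kappa(b)$.
\end{definition}

The occurrences of the variable of $b$ lie in boxes of level $i$ to the right
of $b$. So, when the turn of $b$ comes, its content is still untouched, and
these occurrences all lie in inactive boxes. Therefore:

\begin{fact}
\label{fact:once}
The copying phase makes $\kappa(b)$ copies of the content of each active box
$b$, and it never copies one of these copies again.
\end{fact}

\begin{proposition}
\label{prop:rounds}
Let $t_0$ be light, and let $t_{i+1}$ result from $t_i$ by round $i$. Then:
\begin{enumerate}
\item $t_{i+1}$ has no redex at levels $0,\ldots,i$;
\item $c_i\le(1+K(t_0))^{2^i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After the linear phase, no $\mathsf{let}$ of level $i$ is the function part of
an application or the definition of a $\mathsf{let}$. Replacing it by its body
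thus creates no redex at level $i$. The substitution only acts at level $i+1$.
This gives (1), by induction on $i$.

For (2), consider the term at the start of the copying phase. Put $\kappa=1$
on its inactive boxes of level $i$. By Fact~\ref{fact:once}, for an active
$b$,
\begin{equation}
\label{eq:kappa}
\kappa(b)=\sum_o\kappa(b_o),
\end{equation}
where $o$ ranges over the occurrences of the variable of $b$, and $b_o$ is the
box of level $i$ around $o$. Condition (2) of Definition~\ref{def:light} gives
$\kappa\le1$ on all $\S$-boxes, by induction from right to left.

For an active $!$-box $b$, call \emph{children} of $b$ the active $!$-boxes
among the $b_o$. By condition (3), a child has only one parent, and contains
only one occurrence of its variable. So the active $!$-boxes form a forest.
Let $s(b)$ be the total surplus of the variables of $b$ and of its
descendants. We claim that $\kappa(b)\le1+s(b)$. Indeed, by induction, each
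$o$ contributes to \eqref{eq:kappa} at most $1$, plus $s(b_o)$ if $b_o$ is a
child. The number of the $o$ exceeds the surplus of the variable by at most
$1$. This proves the claim, and so $c_i\le1+K_i$.

Now let $k_i=1+\sum_{j\ge i}K_j(t_i)$. The linear phase copies nothing, so it
increases no surplus, and $c_i\le k_i$. The copying phase makes at most $c_i$
copies of each binder of level greater than $i$, each with its own
occurrences. Hence $k_{i+1}\le1+c_i(k_i-1)\le k_i^2$, and (2) follows.
\end{proof}

\section{P-Time Correctness of Call-by-Name}
\label{sec:cbn}

The erasure of a round may contract exponentially many redexes, in an order
unrelated to call-by-name. We need a quantity that can be computed along
either reduction.

\subsection{Weights}

\begin{definition}[Weighted Term]
In a \emph{weighted} term, pure or with boxes, every variable occurrence,
abstraction and application carries a natural number, written as a
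superscript. The sum of all of them is $W(t)$. The term $t^{+k}$ is obtained
by adding $k$ to the weight of the root, where
\[
(\dagger t)^{+k}=\dagger(t^{+k}),\qquad
(\lett{\dagger x}{t}{u})^{+k}=\lett{\dagger x}{t}{u^{+k}}.
\]
Substitution and $(\beta)$ become
\[
x^k\{u/x\}=u^{+k},\qquad
((\lambda x.t)^j\,u)^i\to(t\{u/x\})^{+(i+j)}.
\]
The $(\dagger)$-steps and the erasure use this substitution. The $(c)$-steps
leave each weight on its node.
\end{definition}

Weights never affect which steps are possible. Structural induction gives the
usual substitution lemma, and
\[
t^{+k}\{u/x\}=(t\{u/x\})^{+k},\quad
(t^{+k})^\circ=(t^\circ)^{+k},\quad
(t\{u/x\})^\circ=t^\circ\{u^\circ/x\}.
\]
So a weighted $(\beta)$-step erases to weighted $\beta$-steps, and the other
steps do not change the weighted erasure.

\begin{fact}
\label{fact:levy}
Weighted $\beta$-reduction on pure terms is confluent.
\end{fact}

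L\'evy's labelled calculus is confluent \cite{Le78}. There, the label of a
contracted abstraction is put, overlined, on the contractum and, underlined,
on the copies of the argument. Send concatenation to sum, ignore overlining,
and send underlined labels to $0$. This maps labelled steps to weighted steps.
Every weighted term is the image of a labelled one, and its reductions lift.

A \emph{branch} of a pure term is a path from the root to a leaf. The
\emph{spine} is the leftmost branch. The weight of a branch is the sum of the
weights on it.

\begin{fact}
\label{fact:branch}
Every branch of $t^\circ$ has weight at most $W(t)$.
\end{fact}

This is an induction on $t$. In the case of a $\mathsf{let}$, a branch of
$v^\circ\{u^\circ/x\}$ is a branch of $v^\circ$, possibly continued by one
branch of $u^\circ$, and the weights add up.

Call a weighted term \emph{charged} if all its applications have weight at
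least $1$. Reducts and subterms of charged terms are charged.

\begin{proposition}
\label{prop:cost}
Let a charged pure term $M$ reduce to the weighted normal form $N$. The head
reduction of $M$ has at most as many steps as the weight of the spine of $N$.
Normal order has at most $W(N)$ steps.
\end{proposition}

\begin{proof}
For a charged $P$, let $e(P)\ge0$ be the weight of the spine of $P$, minus the
number of applications on it. Consider a head step that contracts
$(\lambda y.P)Q$. All the weight of the spine stays on the spine, and one
application disappears from it. If the spine of $P$ ends in $y$, the spine of
$Q$ is appended, which adds $e(Q)\ge0$. So every head step increases $e$ by at
least $1$.

As $M$ has a normal form, its head reduction ends, say after $h$ steps, in
$H=\lambda\vec x.yM_1\cdots M_k$. Then $h\le e(H)$, which is at most the
weight of the spine of $H$. By Fact~\ref{fact:levy}, $H$ reduces to $N$. All
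these steps are inside the $M_j$. So $N=\lambda\vec x.yN_1\cdots N_k$ has the
same weights on the spine as $H$, and $M_j$ reduces to $N_j$. This proves the
first claim. By induction on $|N|$, normal order spends at most $W(N_j)$
further steps on $M_j$. Summing gives the second claim.
\end{proof}

\subsection{Proving P-Time Correctness}

\begin{theorem}
\label{thm:cbn}
Let $\Gamma\vdash M:A$ have a derivation of depth $d$. Let $M$ have $a$
applications, and put
\[
p=a(a+1)^{2^d-1}<|M|^{2^d}.
\]
Then $M$ has a normal form $N$, and:
\begin{enumerate}
\item head reduction and lazy call-by-name take at most $p$ steps on $M$;
\item normal order takes at most $p\ell$ steps, where $\ell$ is the number of
leaves of $N$;
\item every branch of $N$ has at most $p$ applications.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $t$ from Proposition~\ref{prop:translation}. Give weight $1$ to its
applications, and $0$ to its other nodes. Then $W(t)\le a$, and $t^\circ$ is a
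charged version of $M$.

Perform rounds $0,\ldots,d-1$, and then the linear phase of round $d$. Call
the result $t'$. A linear phase does not increase $W$, because a
$\lambda$-bound variable occurs at most once. By Fact~\ref{fact:once}, the
copying phase of round $i$ multiplies $W$ by at most $c_i$. By
Propositions~\ref{prop:translation} and~\ref{prop:rounds},
\begin{equation}
\label{eq:main}
W(t')\le a\,c_0\cdots c_{d-1}\le a(a+1)^{1+2+\cdots+2^{d-1}}=p.
\end{equation}

Completing round $d$ gives a term $t''$ with the same erasure as $t'$. It has
no redex up to level $d$, and only variables beyond. So it is normal. By
Fact~\ref{fact:types}, $N=(t')^\circ$ is $\beta$-normal, and $t^\circ$ reduces
to $N$ by weighted steps.

By Fact~\ref{fact:branch} and \eqref{eq:main}, each branch of $N$ has weight
at most $p$. Hence $W(N)\le p\ell$. Proposition~\ref{prop:cost} gives (1) and
(2). Since $N$ is charged, (3) holds too.
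\end{proof}

\begin{corollary}
If, moreover, $N$ is a Church boolean, numeral or binary word, then normal
order reaches $N$ within $|M|^{2^{d+1}}$ steps.
\end{corollary}

Indeed, all the applications of such an $N$ lie on one branch, so
$\ell\le p+1$.

\begin{remark}
\begin{itemize}
\item Head reduction and normal order can be simulated by a Turing machine,
with the result in shared form, in time polynomial in $|M|$ and in the number
of steps \cite{AD12,AD16}. So the bounds on steps give bounds on time.
\item Words have derivations of depth $1$. Hence a fixed typable program from
words to words runs in polynomial time under normal order.
\item The shape of the rule $(!)$ matters only for the estimate of $c_i$. If
$(!)$ may have several assumptions, as in Elementary Affine Logic, the same
proof bounds head reduction by $a\,c_0\cdots c_{d-1}$. Each $c_i$ is at most
the size of $t_{i+1}$. So, at fixed depth, call-by-name is polynomial whenever
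the rounds keep the terms of polynomial size.
\end{itemize}
\end{remark}

\section{Three Programming Examples}
\label{sec:examples}

\subsection{The Exponent}

Iterated squaring is known to make cut elimination in ILAL doubly exponential
in the depth \cite{NM02}. The following version of it matches
Theorem~\ref{thm:cbn} at every depth.

\begin{proposition}
For each fixed $d$ there are terms of size $O(n)$, typable at depth $d$, on
which lazy call-by-name takes at least $n^{2^d}$ steps.
\end{proposition}

\begin{proof}
Let $\mathbf N_X={!(X\lin X)}\lin\S(X\lin X)$. The terms
$\overline0=\lambda fx.x:\mathbf N_X$ and
$s=\lambda mfx.f(mfx):\mathbf N_X\lin\mathbf N_X$ are typable at depth $1$.
If a closed $G:X\lin X$ is typable at depth $e$, then
\[
G^\uparrow=\lambda fx.G(fx):{!(X\lin X)}\lin{!(X\lin X)}
\]
is typable at depth $e+1$. Writing $G^nx$ for $n$ nested applications, define
\[
P_0(G)=\lambda x.G^nx,\qquad
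P_{d+1}(G)=P_d(s)\ \overline0\ (P_d(G^\uparrow)\ I).
\]
Then $P_d(G):\S^d(X\lin X)$ is typable at depth $d+e$. For the inductive step,
derive at depth $1$
\[
u:\mathbf N_X\lin\mathbf N_X,\ v:{!(X\lin X)}\lin{!(X\lin X)}
\vdash u\,\overline0\,(vI):\S(X\lin X),
\]
apply $(\S)$ $d$ times, and cut twice. For fixed $d$ and $G$, the size is
$O(n)$.

With $m=n^{2^d}$, the term $P_d(G)$ reduces to $\lambda x.G^mx$. Indeed, by
induction, $P_{d+1}(G)$ reduces to the numeral $m$ applied to
$\lambda x.G^mx$. So $P_d(I)z$, with $z:\S^dX$, reduces to $I^mz$, which needs
$m$ head steps. A $\beta$-step never lengthens the head reduction, as a head
redex has at most one residual, again a head redex. Thus $P_d(I)z$ needs at
least $m$ head steps. They are all lazy, since its normal form is $z$.
\end{proof}

\subsection{The Depth, and Soft Linear Logic}

Let $U=\forall\alpha.\alpha\lin\alpha$ and $D=\lambda x.x(xI)$. Put $T_0=I$
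and $T_{n+1}=D\,T_n$. Innermost reduction takes $T_n$ to $I$ in $3n$ steps.
Lazy call-by-name starts with $T_{n+1}\to T_n(T_nI)$, and evaluates $T_n$
twice. Its cost satisfies $h_{n+1}=2h_n+3$, so $h_n=3(2^n-1)$.

Instantiating $\alpha$ by $!U$, we derive $x:U,y:U\vdash x(yI):{!U}$. In ILAL
this gives $D:{!U}\lin\S{!U}$, and $T_n:\S^n{!U}$ at depth $n+1$. So, if the
depth is allowed to grow, a family of typable terms can have a polynomial
strategy while call-by-name is exponential. Read in this way, the question of
\cite{AR00} has a negative answer.

In Soft Linear Logic \cite{La04}, the multiplexing rule turns the two
assumptions $U$ into one assumption $!U$, and leaves the conclusion alone.
Then $D:{!U}\lin{!U}$, and every $T_n$ is typable at depth $1$. Hence
Theorem~\ref{thm:cbn} fails there, although cut elimination is polynomial.

\subsection{The Normal Form}

Following \cite{BT09}, take
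$(\lambda x.y_1xx)(\cdots((\lambda x.y_nxx)z)\cdots)$, with $z:{!A}$ and
$y_i:{!A}\lin{!A}\lin{!A}$. It is typable at depth $0$, and normal order takes
$2^n-1$ steps on it. So the factor $\ell$ in Theorem~\ref{thm:cbn} cannot be
dropped.

\section{Impossibility of Safe Duplication}
\label{sec:safe}

In \cite{BC92}, a safe argument may be used several times. It may be passed to
the functions $2x+1$ and $\lfloor x/2\rfloor$, and to a conditional that tests
parity. On the numbers $2^n-1$, these act on $n$ as successor, predecessor and
a conditional that tests for zero. All of them may occur in the step of a
recursion. In ILAL, the step of an iteration must have equal domain and
codomain, so these operations must not add modalities to the type of safe
values. This leads to the following notion.

\begin{definition}[Counter]
\label{def:counter}
A \emph{counter} consists of closed terms $\Zero$, $\Succ$, $\Pred$, $\Cond$,
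$\Dup$, and of pairwise disjoint sets $R_0,R_1,\ldots$ of closed terms, each
closed under conversion, such that, for all $a\in R_n$, $b\in R_j$ and
$c\in R_k$:
\begin{itemize}
\item $\Zero\in R_0$, $\Succ\ a\in R_{n+1}$, and
$\Pred\ a\in R_{\max(0,n-1)}$;
\item $\Cond\ a\ b\ c$ is in $R_j$ if $n=0$, and in $R_k$ otherwise;
\item $\Dup\ a$ is convertible to $\langle a',a''\rangle$, for some
$a',a''\in R_n$.
\end{itemize}
A \emph{light counter} is made of light terms, with no typing required. Its
\emph{depth} is the greatest depth of its five terms. A \emph{typed counter}
is made of pure terms, and its five terms have in ILAL the types displayed in
the introduction, for some closed $S$.
\end{definition}

\begin{theorem}
\label{thm:safe}
There is no light counter, and no typed counter.
\end{theorem}

The proof descends on the depth. Repeated duplication leaves only a bounded
amount of structure at level $0$. The conditional then lets us remove all
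information from the $!$-boxes of level $0$. What remains in the $\S$-boxes is
a counter of smaller depth.

Until the end of Subsection~\ref{sub:descent}, fix a light counter of depth at
most $d$. There, ``box'' means a box of level $0$. A box is \emph{open} if its
content has a free variable, and \emph{closed} otherwise.

\subsection{Schemes}

A \emph{scheme} $T$ is a closed light term of depth at most $d$ which may
contain, at level $1$, inert constants called \emph{registers}. An
\emph{assignment} $\rho$ gives to each register a closed light term without
registers, of depth less than $d$. We write $T[\rho]$ for the instance. The
scheme is \emph{valid} if some instance is in some $R_n$. We say that $T'$
\emph{replaces} $T$ if $T[\rho]\in R_n$ implies $T'[\rho]\in R_n$, for all
$\rho$ and $n$.

Let $w(T)$ be the number of nodes of level $0$ in $T$, plus $K_0(T)$.

\begin{fact}
\label{fact:flow}
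A step at level $0$ does not increase $w$. It also preserves each of the
following properties of a scheme.
\begin{enumerate}
\item The register $r$ occurs at most once, and not in a $!$-box.
\item The register $r$ occurs in no open $!$-box.
\item All the open $!$-boxes that contain $r$ have the same free variable.
\item For a given colouring of some of the registers, each $!$-box that
contains a coloured register is closed, and contains only one colour.
\end{enumerate}
\end{fact}

\begin{proof}
No step adds nodes at level $0$. The $(\beta)$ and $(c)$-steps only move or
erase whole boxes. A $(\S)$-step erases the content of a $\S$-box, or moves it
into another $\S$-box. In these cases all the claims are clear.

Consider $\lett{{!x}}{{!u}}{v}\to v\{u/x\}$, where $x$ has $k\ge1$
occurrences; if $k=0$, a box is just erased. The surplus $k-1$ of $x$
disappears. As $u$ has at most one free occurrence, the other surpluses grow
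by at most $k-1$. So $w$ does not increase.

Only $u$ is copied, which gives (1). A $!$-box that receives $u$ had $x$ as
its only free occurrence. So it was open, and afterwards it has the same free
variable as $u$, if any. Under (2), it did not contain $r$, and it becomes
closed if $u$ contains $r$. The same argument gives (4). For (3), suppose that
$u$ contains $r$. Then the receiving boxes become closed, or get the common
variable. Suppose that it does not. Then the open $!$-boxes containing $r$ all
receive $u$, or none does.
\end{proof}

Let $T$ be valid, and reduce $\Dup\ T$ at level $0$ as far as possible, to
$V$. If $T[\rho]\in R_n$, then, by confluence, the normal form of $V[\rho]$ is
a pair of elements of $R_n$. It is reached without changing level $0$. So
$V=\langle T',T''\rangle$, where $T'$ and $T''$ are schemes that replace $T$.
We call them the \emph{halves} of $T$. They inherit the properties of
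Fact~\ref{fact:flow}. Put $B=w(\Dup)$.

\begin{fact}
\label{fact:halving}
From a valid scheme, by repeatedly passing to a suitable half, one reaches a
scheme with $w\le B$.
\end{fact}

Indeed, $w(T')+w(T'')\le w(T)+B$. If $w(T)>B$, one of the halves has a smaller
$w$ than $T$.

\subsection{States}

Take a box $\dagger u$ of a scheme. List its free variable occurrences as
$x_1,\ldots,x_k$, with repetitions. Let $u'$ be $u$ with these occurrences
renamed to distinct variables $y_1,\ldots,y_k$. To \emph{abstract} the box is
to replace it by $\dagger(r\,x_1\cdots x_k)$, for a new register $r$. The
\emph{value} of $r$ is $\lambda y_1\ldots y_k.u'$. This is a closed light term
of depth less than $d$, which has the old registers at its level $0$.
Substituting the value for $r$ gives back the scheme, up to conversion.
Abstraction preserves $w$ and validity.

The \emph{skeleton} of a scheme is obtained by abstracting all its boxes. Its
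registers are \emph{$!$-registers} or \emph{$\S$-registers}, according to
their box. A \emph{state} is a valid skeleton with $w\le B$. Up to renaming,
there are finitely many states: $w$ bounds both the nodes of level $0$ and the
variable occurrences inside the boxes.

\begin{fact}
\label{fact:pigeon}
Some state $Q^*$ has instances in infinitely many of the sets $R_n$. In
particular, $d\ge1$.
\end{fact}

For every $n$, apply Fact~\ref{fact:halving} to $\Succ^n\ \Zero$, and take the
skeleton. This gives a state with an instance in $R_n$, and some state must
recur infinitely often. If $d=0$, a state has a single instance, against the
disjointness of the $R_n$.

The instances of $Q^*$ cannot be told apart at level $0$. So a choice
controlled by $Q^*$ has to decide which $!$-boxes to keep without knowing which
argument is chosen. The next proposition exploits this.

\begin{proposition}
\label{prop:lose}
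Every state $Q$ is replaced by a scheme $T_Q$, over the registers of $Q$, in
which no register occurs in a $!$-box, and each $\S$-register of $Q$ occurs at
most once.
\end{proposition}

\begin{proof}
We first clear the open $!$-boxes. Let $O(T)$ be the set of the registers that
occur in open $!$-boxes of $T$. Property (3) of Fact~\ref{fact:flow} holds for
every register of $Q$, hence in all iterated halves of $Q$. Two halves $T'$
and $T''$ are closed terms, so they share no binder. By (2) and (3), $O(T')$
and $O(T'')$ are disjoint subsets of $O(T)$. Passing repeatedly to a half with
fewest such registers, we get a scheme $T$ that replaces $Q$, with
$O(T)=\emptyset$.

Next we clear the closed ones. Choose $n_0<\cdots<n_B$ and assignments
$\rho_j$ with $Q^*[\rho_j]\in R_{n_j}$. There is a closed light term $\Sel$,
of depth at most $d$, such that
\[
a\in R_{n_j},\quad b_0\in R_{m_0},\ \ldots,\ b_B\in R_{m_B}
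\quad\text{imply}\quad \Sel\ a\ b_0\cdots b_B\in R_{m_j}.
\]
It makes copies $a_0,\ldots,a_{B-1}$ of $a$ by $\Dup$, and returns
\[
\Cond\ (\Pred^{n_0}a_0)\ b_0\ (\cdots
(\Cond\ (\Pred^{n_{B-1}}a_{B-1})\ b_{B-1}\ b_B)\cdots).
\]

Let $T_0,\ldots,T_B$ be copies of $T$, whose registers are disjoint from each
other and from those of $Q^*$. Give colour $j$ to the registers of $T_j$. The
scheme $\Sel\ Q^*\,T_0\cdots T_B$ is valid. It has property (4), since
$O(T)=\emptyset$. By Fact~\ref{fact:halving}, it is replaced by a scheme $V$
with property (4) and $w(V)\le B$. So $V$ has at most $B$ boxes, and one of
the $B+1$ colours, say $j$, occurs in no $!$-box of $V$.

Instantiate in $V$ the registers of $Q^*$ by $\rho_j$. Instantiate those of
each colour other than $j$ by a fixed assignment that witnesses the validity
of $Q$. Rename the registers of colour $j$ back to those of $Q$, and call the
result $T_Q$. It replaces $Q$, by the specification of $\Sel$. None of its
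registers is in a $!$-box. Property (1) has held throughout for each
$\S$-register of $Q$ and for its copy of colour $j$.
\end{proof}

\subsection{Lowering the Depth}
\label{sub:descent}

Call a scheme \emph{clean} if all its registers have property (1) of
Fact~\ref{fact:flow}. For a state $Q$, let $F_Q$ be $T_Q$ with its $\S$-boxes
abstracted. It is clean and valid. An \emph{affine update} sends registers to
closed light terms of depth less than $d$ which may contain registers. These
must occur at level $0$, and each at most once in the whole update.

\begin{fact}
\label{fact:update}
Every clean valid scheme $V$ is replaced by $F_Q[\sigma]$, for some state $Q$
and some affine update $\sigma$ over the registers of $V$.
\end{fact}

\begin{proof}
By Facts~\ref{fact:flow} and~\ref{fact:halving}, a clean $V'$ with
$w(V')\le B$ replaces $V$. Its skeleton is a state $Q$, and $V'\simeq Q[\pi]$,
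where $\pi$ gives the values of the new registers. As $V'$ is clean, $\pi$ is
an affine update, and the values of the $!$-registers contain no register.
Likewise, $T_Q\simeq F_Q[\tau]$, where $\tau$ contains each $\S$-register of
$Q$ at most once. Let $\sigma$ be $\tau$ with $\pi$ substituted into it. It is
an affine update, because only values without registers get repeated. Finally,
$F_Q[\sigma]\simeq T_Q[\pi]$ replaces $Q[\pi]$, hence $V$.
\end{proof}

\begin{proposition}
\label{prop:descent}
There is a light counter of depth at most $d-1$.
\end{proposition}

\begin{proof}
Enumerate the states as $Q_1,\ldots,Q_q$, and write $F_i$ for $F_{Q_i}$. If
$\rho$ gives the terms $u_1,\ldots,u_m$ to the registers of $F_i$, put
\[
\lceil i,\rho\rceil=\lambda z_1\ldots z_q.z_i\,u_1\cdots u_m.
\]
Let $R'_n$ consist of the closed light terms convertible to some
$\lceil i,\rho\rceil$, where $\rho$ is an assignment with $F_i[\rho]\in R_n$.
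By confluence, $\lceil i,\rho\rceil\simeq\lceil i',\rho'\rceil$ implies $i=i'$
and $F_i[\rho]\simeq F_i[\rho']$. So the $R'_n$ are pairwise disjoint.

For each $i$, Fact~\ref{fact:update} replaces $\Succ\ F_i$ by some
$F_{j_i}[\sigma_i]$. Regard the registers $\vec r_i$ of $F_i$ as variables,
and define
\[
\Succ'=\lambda x.x\,(\lambda\vec r_1.\lceil j_1,\sigma_1\rceil)\cdots
(\lambda\vec r_q.\lceil j_q,\sigma_q\rceil).
\]
Since the updates are affine, this is a closed light term of depth less than
$d$. It sends $\lceil i,\rho\rceil$ to $\lceil j_i,\sigma_i[\rho]\rceil$,
hence $R'_n$ into $R'_{n+1}$. The term $\Pred'$ is built in the same way, and
$\Zero'$ comes from Fact~\ref{fact:update} applied to $\Zero$.

For $\Dup'$, apply Fact~\ref{fact:update} to both halves of $F_i$, and let the
$i$-th branch return the pair of the results. By property (1) for
$\Dup\ F_i$, no register occurs in both halves. So the branch is light.

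For $\Cond'$, apply Fact~\ref{fact:update} to every scheme
$\Cond\ F_i\,F_j\,F_k$, with the registers renamed apart, and nest three case
analyses. As usual in an affine calculus, the variables that several branches
need are abstracted in each branch, and supplied once, after the selection.
This adds no box.
\end{proof}

\subsection{The Whole Proof}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
A light counter of least depth would contradict Fact~\ref{fact:pigeon} or
Proposition~\ref{prop:descent}. So there is none.

Suppose there is a typed counter, with sets $R_n$. Translate its five terms by
Proposition~\ref{prop:translation}. Let $\widetilde R_n$ consist of the closed
light terms convertible to a closed light $a$ with $\Vdash a:S$ and
$a^\circ\in R_n$. Convertible terms have convertible erasures, so these sets
are disjoint. The conditions on $\Zero$, $\Succ$, $\Pred$ and $\Cond$ are
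immediate.

For $\Dup$, take such an $a$, and let $v$ be the normal form of $\Dup\ a$. It
has type $(S\lin S\lin\alpha)\lin\alpha$. By Fact~\ref{fact:types}, a closed
typed normal term is neither an application nor a $\mathsf{let}$. By its type,
$v$ is not a box. So $v=\lambda z.b$, with $z:S\lin S\lin\alpha\Vdash
b:\alpha$. The term $b$ is neither an abstraction nor a box. It is not a
$\mathsf{let}$, because no term $z\,t_1\cdots t_k$ has a modal type. Hence
$b=z\,a'a''$, where $a'$ and $a''$ have type $S$. They are closed, since $z$
occurs once. Their erasures are in $R_n$, by the Church--Rosser theorem. We
have built a light counter, which is impossible.
\end{proof}

\begin{remark}
\begin{itemize}
\item The obstruction lies in the combination of $\Cond$ and $\Dup$. Without
$\Cond$, one can take $S={!\mathbf{Int}}$, with the tally integers, successor
and predecessor of \cite{AR00}. Without $\Dup$, there is the embedding of
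\cite{MO04}.
\item The theorem concerns translations that give each safe value a type of
its own, with a duplicator. It does not exclude translations that keep all the
safe values in one global store, or that depend on a bound on their size. In
particular, it does not conflict with P-Time completeness.
\end{itemize}
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The modalities of ILAL are needed to certify a program, but not to run it.
After they are erased, call-by-name is polynomial with degree $2^d$, the
degree that cut elimination has. The reason is stratification. It gathers all
copying into $d$ phases, so that a unit of weight is multiplied only $d$
times. Soft Linear Logic lacks this property, and there the result fails.

Stratification, together with the single input of a $!$-box, also limits the
programs that can be certified. A duplicable datum keeps a bounded amount of
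structure outside its boxes, and that is too little to merge two such data by
a conditional.

Two problems remain. One is to extend Theorem~\ref{thm:cbn} to light logics
whose levels are not given by the nesting of boxes, like that of \cite{RV10}.
The other is to describe all the algebras that have a duplicable
implementation in ILAL; Theorem~\ref{thm:safe} excludes those that contain a
counter.

\end{document}
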